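# Any indifferent belief will do: a short proof that public persuasion with few states is tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that an optimal public signaling scheme for $n$ non-degenerate binary-action receivers and $d$ states can be computed in time $\mathrm{poly}(n^d)$, for arbitrary sender objectives. Known arguments enumerate the cells or the vertices of a hyperplane arrangement. We show that neither is needed. It suffices to pick, for each small set of receivers, an arbitrary belief that leaves them indifferent. The proof is a walk along one line segment. It also allows the exponent to be the largest number of simultaneously indifferent receivers, however many states there are.

## 1. The problem and the result

There is a set $\Theta$ of $d$ states with prior $\lambda$. Each receiver $i\in[n]$ chooses action 0 or 1, and in state $\theta$ he gains $u_i(\theta)$ from choosing 1 rather than 0. The sender gets $f_\theta(S)$, where $S$ is the set of receivers who choose 1. The functions $f_\theta$ are arbitrary and are given by value oracles. All input numbers and oracle answers are rationals of at most $b$ bits.

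A public scheme announces the set $S$ with probability $\pi(\theta,S)$ in state $\theta$, thereby recommending action 1 exactly to the members of $S$. As in [1, Section 2.2], an *optimal public signaling scheme* is an optimal solution of

$$
\begin{aligned}
\text{maximize}\quad & \sum_{\theta,S}\lambda(\theta)\,\pi(\theta,S)\,f_\theta(S)\\
\text{subject to}\quad & \sum_\theta \lambda(\theta)\,\pi(\theta,S)\,u_i(\theta)\ge 0 && (S\subseteq[n],\ i\in S),\\
& \sum_\theta \lambda(\theta)\,\pi(\theta,S)\,u_i(\theta)\le 0 && (S\subseteq[n],\ i\notin S),\\
& \pi(\theta,\cdot)\text{ is a probability distribution} && (\theta\in\Theta).
\end{aligned}
\tag{LP}
$$

Any public scheme takes this form once signals that induce the same actions are merged [2]. The difficulty is that (LP) has $d\,2^n$ variables.

The payoffs are *non-degenerate* if any $d$ of the vectors $u_1,\dots,u_n\in\mathbb R^\Theta$ are linearly independent. We reprove the following main theorem of Xu.

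**Theorem 1** (Xu [1, Theorem 3.2]). *For non-degenerate payoffs and arbitrary sender objectives, an optimal public signaling scheme can be computed in time $\mathrm{poly}(n^d)$.*

As in [1], this bound suppresses polynomial dependence on the input length. Xu's paper also has independent results on two relaxations of (LP), which are not our subject.

We prove a stronger statement. A *belief* is a probability vector $p\in\mathbb R^\Theta$. Receiver $i$ is *indifferent* at $p$ if $u_i\cdot p=0$.

**Theorem 2.** *Suppose we are given $k$ such that no belief leaves more than $k$ receivers indifferent. Then, for arbitrary sender objectives, an optimal public signaling scheme can be computed in time polynomial in $(2n+1)^k$, $n$, $d$ and $b$.*

Theorem 1 follows by taking $k=d-1$, since a nonzero vector in $\mathbb R^d$ cannot be orthogonal to $d$ linearly independent vectors.

### Previous proofs

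I know of two approaches.

**Cells.** Xu bounds the number of full-dimensional cells cut out by the hyperplanes $u_i\cdot p=0$ and enumerates them incrementally. A separate dimension argument shows that every way of breaking ties is the label of a cell. Emek et al. [3, Section 4] had used cell counting for auctions. Fujii and Sakaue [4] extend Xu's proof to matroids, again with cell enumeration and a separate lemma for ties. Hoefer, Koglin and Tel [5] use cells for instances of constant rank.

**Vertices.** One splits each posterior into vertices of its best-response polytope, enumerates all such vertices, and optimizes over distributions on them. The reduction to extreme points appears in Lipnowski and Mathevet [6]. Bacchiocchi et al. [7, Section 4.2] use it for ad auctions with a fixed number of states. Their argument adapts directly to Theorem 1 and is the simplest earlier route I know.

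### What is new

The proof below uses neither cells nor vertices. Its sample beliefs need not be generic, extreme or uniquely determined, and ties need no separate treatment. The dimension plays no part in the argument, which is why it gives Theorem 2.

The only outside result used is that rational linear programs can be solved in polynomial time [8]. Both earlier approaches use this too.

Section 2 is the entire proof. Section 3 compares it with the earlier ones, and Section 4 gives two complements.

## 2. The proof

For a belief $p$, let

$$P(p)=\{i: u_i\cdot p>0\},\qquad Z(p)=\{i:u_i\cdot p=0\}.$$

Call $S$ a *response* to $p$ if $u_i\cdot p\ge0$ for $i\in S$ and $u_i\cdot p\le 0$ for $i\notin S$.

For each $I\subseteq[n]$, let $p_I$ be **any** belief at which all members of $I$ are indifferent, if there is one.

**Lemma 3.** *If $S$ is a response to some belief, then there is a set $I$ with $Z(p_I)=I$ and $P(p_I)=S\setminus I$.*

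*Proof.* Among the beliefs to which $S$ is a response, choose $p$ with the most indifferent receivers, and put $I=Z(p)$. Walk along the segment from $p$ to $p_I$. Each expected gain changes affinely, so the members of $I$ stay indifferent.

Suppose another receiver becomes indifferent, and let $q$ be the first point where this happens. No expected gain has crossed zero yet, so $S$ is a response to $q$. But $Z(q)\supsetneq I$, contradicting the choice of $p$. Hence everyone outside $I$ keeps his strict preference on the whole segment. Therefore $Z(p_I)=I$ and $P(p_I)=P(p)=S\setminus I$. ∎

*Proof of Theorem 2.* Delete the states of prior probability zero, which preserves the hypothesis. Then run the following algorithm.

> 1. For each $I\subseteq[n]$ with $|I|\le k$, look for a belief $p_I$ by linear programming. If there is one, list the sets $P(p_I)\cup T$ for all $T\subseteq I$.
> 2. Solve (LP) using only the listed sets.

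Suppose a feasible solution of (LP) sends $S$ with positive probability. The constraints say that $S$ is a response to the belief proportional to $(\lambda(\theta)\pi(\theta,S))_\theta$. Take $I$ from Lemma 3. Then $|I|=|Z(p_I)|\le k$, so $S=P(p_I)\cup(S\cap I)$ is listed. Thus Step 2 discards only variables that vanish in every feasible solution, and it returns an optimum of (LP).

The number of pairs $(I,T)$ is at most $\sum_{j\le k}\binom nj2^j\le(2n+1)^k$. This bounds both the number of linear programs in Step 1 and the number of sets in Step 2, which gives the running time. ∎

**Remark.** Lemma 3 uses only that the set of beliefs is convex. For Theorem 1 we may therefore replace that set by the hyperplane $\sum_\theta p(\theta)=1$, on which $|Z(p)|\le d-1$ still holds. Step 1 is then Gaussian elimination. Any extra sets it lists are harmless, since Step 2 keeps their constraints.

## 3. Comparison and credit

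All three approaches end by solving a small linear program. They differ in what must be proved first.

| Approach | What must be proved |
|---|---|
| Cells | There are $O(n^d)$ cells. They can be enumerated efficiently. Every tie-breaking at every boundary point labels a cell. |
| Vertices | Every posterior is a mixture of vertices of its polytope. Splitting it loses nothing. Every vertex is determined by $d-1$ independent tight constraints, taken from the receivers and the facets of the simplex. |
| This paper | Lemma 3. |

One can shorten the vertex argument by using vertices only to list the possible responses. It then still needs the theorem that a nonempty polytope has a point determined by independent tight constraints. The usual proof of that theorem has three parts:

1. A rank argument finds a direction that preserves the tight constraints.
2. Boundedness shows that moving in this direction meets another constraint.
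3. Stopping at the first such constraint enlarges the tight set.

Lemma 3 keeps only the third part. Its direction is simply toward $p_I$, and meeting no constraint is the desired conclusion. So the lemma is shorter than the polyhedral theorem it replaces, and the algorithm never has to enumerate faces of the simplex.

Maximizing the set of tight constraints is a classical device. It underlies the description of minimal faces of polyhedra [9, Chapter 8]. In real algebraic geometry, it is used to sample sets defined by inequalities through sets defined by equations [10, Chapter 13], and Lemma 3 is an elementary convex form of that idea. The families of closed orthants met by a convex set, such as our family of responses, were studied by Lawrence [11]. I claim no novelty for the device itself. The contribution is that it alone proves Theorem 1, in the stronger form of Theorem 2.

## 4. Two complements

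Nothing in this section is needed for Theorems 1 and 2.

### More than two actions

Xu remarks that Theorem 1 extends to more actions [1, Remark 3.5]. Lemma 3 gives this as well.

Let each receiver have at most $m$ actions, and let $u_{i,a}\in\mathbb R^\Theta$ be receiver $i$'s payoff vector for action $a$. Write $B_i(p)$ for his set of best actions at belief $p$. Signals in (LP) are now action profiles, with one constraint for each profile, receiver and deviation.

**Proposition 4.** *Suppose we are given $k$ such that $\sum_i(|B_i(p)|-1)\le k$ for every belief $p$. Then an optimal public scheme can be computed in time polynomial in $(2nm^2)^k$, $n$, $m$, $d$ and $b$.*

*Proof.* A *comparison* is a triple $(i,a,a')$ with $a\ne a'$, and its vector is $u_{i,a}-u_{i,a'}$. For each set $I$ of comparisons, let $p_I$ be any belief orthogonal to all their vectors, if there is one.

For each $I$ with $|I|\le k$, compute $p_I$ and list the profiles in $\prod_i B_i(p_I)$. Each product has at most $2^k$ elements, since $r\le2^{r-1}$ for positive integers $r$. So at most $(2nm^2)^k$ profiles are listed.

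Let $(a_1,\dots,a_n)$ be a profile of best actions at some belief. Apply Lemma 3 with the comparisons $(i,a_i,a')$ as the receivers and with $S$ the set of all of them. We obtain a set $I$ such that, at $p_I$, those in $I$ have value zero and the rest have positive value. Hence $a_i\in B_i(p_I)$ for all $i$, and

$$|I|=\sum_i(|B_i(p_I)|-1)\le k.$$

So the profile is listed. As before, it suffices to solve (LP) on the list. ∎

The hypothesis holds with $k=d-1$ if, for every profile, any $d$ of the vectors $u_{i,a_i}-u_{i,a'}$ with $a'\ne a_i$ are linearly independent. This recovers Xu's bound $\mathrm{poly}(n^dm^{2d})$.

### The exponent is necessary

For fixed $d$ and non-degenerate payoffs, our algorithm makes $O(n^{d-1})$ oracle queries. No deterministic algorithm can improve this order.

**Proposition 5.** *For all $n$ and $d$, there are non-degenerate payoffs and a prior for which every deterministic algorithm that solves (LP) for all objectives must, in the worst case, query at least $\sum_{j<d}\binom nj-1$ sets.*

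*Proof.* Take $\Theta=\{0,\dots,d-1\}$, the uniform prior, and $u_i(\theta)=(-i)^\theta$. These payoffs are non-degenerate by Vandermonde's determinant.

For $J\subseteq[n]$ with $|J|<d$, the polynomial $\prod_{j\in J}(z+j-\tfrac12)$ has nonnegative coefficients. Scale its coefficient vector to a belief $q_J$. Then $u_i\cdot q_J$ is a positive multiple of the value of the polynomial at $-i$, so its sign is $(-1)^{|J\cap[i]|}$. These signs determine $J$. Thus each $q_J$ has a unique response $S_J$, and these responses are distinct.

Some feasible scheme sends $S_J$ with positive probability. Indeed, in state $\theta$, send $S_J$ with probability $q_J(\theta)$, and otherwise send a response to the belief concentrated on $\theta$. Now fix a response $R$ to the prior. Always sending $R$ is also feasible.

Run the algorithm with $f_\theta\equiv1$ for all $\theta$, and suppose that it never queries some $S_J\ne R$. Its output is then unchanged if all the values $f_\theta(S_J)$ are set to 0, or if they are all set to 2. In the first case an optimal scheme never sends $S_J$. In the second it must send $S_J$ with positive probability. This is a contradiction. ∎
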